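# Two Takens–Bogdanov points of dissipative solitons in the conservative limit of a nonlocal Kerr cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, at every sufficiently large detuning θ, the saddle-node line of radial solitons of the planar Lugiato–Lefever equation with a bilaplacian term contains two Takens–Bogdanov points. Such a pair was found numerically at θ = 1.23 by Gelens *et al.* [arXiv:0810.2808], who conjectured that both points come from a conservative limit. The points constructed here both tend to the Townes soliton, but on different scales. The bilaplacian coefficient is $O(\theta^{-3})$ at the first and asymptotic to $4\sigma^2/(\theta\ln^2\theta)$ at the second, where σ is the analyticity width of that soliton. The second point is created by exponentially small radiation. We also determine the sign of both normal forms.

## I. Introduction

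Dissipative solitons (DS) of a driven planar Kerr cavity can oscillate, and the oscillation can end in a saddle-loop bifurcation. Gomila *et al.* [1] attributed this route to a Takens–Bogdanov (TB) point at infinite detuning, a limit whose Hopf instability had been analyzed by Skryabin [2]. Gelens *et al.* [3] added the bilaplacian produced by a weakly nonlocal metamaterial and computed two TB points at finite detuning. Their continuation suggested that TB₁ unfolds from the nonlinear Schrödinger equation (NLSE), and that TB₂ comes from a conservative limit which might be singular and different. They left both questions open.

The rigorous results near the NLSE limit that we know of [4] concern one dimension and second-order dispersion. Radiation by solitons has been studied by formal asymptotics [5], and numerically in planar cavities [6]. Proofs of exponentially small splitting exist for autonomous fourth-order ordinary differential equations [7], but they do not cover the radial problem.

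In this work we construct both TB points analytically. The main new steps are a lower bound on the radiation of the planar soliton and a reduction that is uniform in the damping.

## II. Model

We consider radial solutions of
$$\partial_tE=-(1+i\theta)E+E_{\rm in}+i|E|^2E+i\nabla_\perp^2E+i\beta\nabla_\perp^4E .\tag{1}$$
The control parameters are θ, β and the background intensity $I_s$. Set $\varepsilon=1/\theta$, $b=\beta\theta$ and $E=\theta^{1/2}u(\theta^{1/2}\mathbf r,\theta t)$. Write $u=z+v$, where $z=x+iy$ is the homogeneous state, so that $I_s=\theta|z|^2$. Then
$$i\partial_tv=(A-i\varepsilon)v-N(v,z),\qquad A=1-\Delta-b\Delta^2,\qquad N=|z+v|^2(z+v)-|z|^2z.\tag{2}$$
The phase of $z$ is free, since it only reflects that of the pump. For $b>0$ the symbol $a(k)=1+k^2-bk^4$ vanishes on a circle $|k|=k_0\simeq b^{-1/2}$.

Let $Q>0$ be the Townes soliton, $-\Delta Q+Q=Q^3$, and let $L_+=1-\Delta-3Q^2$ and $L_-=1-\Delta-Q^2$. On radial functions $L_+$ is invertible and $\ker L_-$ is spanned by $Q$ [8]. We write $\langle f,g\rangle={\rm Re}\int f\bar g$, with norm $\|\cdot\|$, and $f=\int\hat f e^{ik\cdot\mathbf r}dk$. Define
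$$P=\|Q\|^2,\quad q=\int Q^3,\quad B=\|\Delta Q\|^2,\quad M=\frac{\|rQ\|^2}{16},\quad \sigma=\sup\Big\{\tau:\int|\hat Q|e^{\tau|k|}<\infty\Big\}.$$

Replacing $\hat Q$ by $|\hat Q|$ cannot decrease the Gagliardo–Nirenberg quotient, so uniqueness of the maximizer gives $\hat Q\ge0$ [8,9]. The equation for $Q$ then gives $\hat Q>0$. Since $Q$ is analytic at the origin, $\sigma>0$. Finiteness of σ is shown in Sec. III D.

By a TB point we mean a DS at a quadratic fold with the following two properties. Zero is an eigenvalue of algebraic multiplicity two and geometric multiplicity one. The quadratic normal form $\dot X_1=X_2$, $\dot X_2=\alpha_1X_1^2+\alpha_2X_1X_2$ has $\alpha_1\alpha_2\ne0$. As in [3], $s={\rm sign}(\alpha_1\alpha_2)$.

**Theorem.** *There is a real constant $C_*$ such that, for all sufficiently large θ, Eq. (1) has a line of quadratic folds of DS, parametrized by β. Along it $\theta I_s\to P^2/q^2$, and $u\to Q$ uniformly, as $\theta\to\infty$. The line contains two TB points.*

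*(i) TB₁ lies at*
$$\beta_1=C_*\theta^{-3}+O(\theta^{-5})$$
*and has $s=-1$. The rest of its radial spectrum lies in ${\rm Re}\,\lambda<-1/2$. If $\beta_1\neq0$, the parameters $(I_s,\beta)$ unfold it generically. A supercritical Hopf line and a saddle-loop line then emerge from it, with stable oscillating DS between them.*

*(ii) TB₂ lies at*
$$\beta_2=\frac{4\sigma^2+o(1)}{\theta\ln^2\theta}$$
*and has $s=-1$. It has a real unstable eigenvalue asymptotic to $2\sigma\sqrt{B/M}\;\theta/\ln\theta$.*

*(iii) For $-\theta^{-2}\le\beta\le(1-o(1))\beta_2$, the zero eigenvalue on this line is simple except at $\beta_1$.*

Eigenvalues in the theorem refer to Eq. (1). From now on they refer to Eq. (2).

## III. Dynamical behavior

### A. Preliminary remarks

Let $e=iQ/P$ and $Vw=2|u|^2w+u^2\bar w$. We study the bordered problems
$$(A+\omega-i\varepsilon)v-N(v,z)=\Phi e,\qquad\langle v,e\rangle=0,\tag{3}$$
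$$(A-i\mu-V)w=De,\qquad\langle w,e\rangle=1,\tag{4}$$
for $(v,\Phi)$ and $(w,D)$. The auxiliary parameter ω is zero unless stated otherwise. To allow complex parameter values, and hence Cauchy estimates, we treat each function and its conjugate as independent.

Zeros of Φ are DS. The number $\lambda=\mu-\varepsilon$ is an eigenvalue exactly when $D(\mu)=0$. It is then geometrically simple, and its algebraic multiplicity is the order of the zero.

The set $\Phi=0$ will be a graph $y=Y(x)$. Phase invariance shows that, at $\mu=\varepsilon$, the solution of (4) is $w=(iv-\partial_zv[iz])/\langle iv,e\rangle$. Therefore
$$D(\varepsilon)=-\Phi_y\,(x+YY')/\langle iv,e\rangle .$$
Simple zeros of $D(\varepsilon)$ in $x$ are thus quadratic folds of $I_s$. On the fold we put
$$T=\partial_\mu D(\varepsilon),\qquad p_j=\partial^j_\mu D(\varepsilon)/j!.$$

Suppose that $T=0\neq p_2$. Along the branch, $I_s$ varies only to second order. Hence, to first order in the displacement,
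$$D=(p_2+p_3\lambda+\cdots)(\lambda^2-\alpha_2X_1\lambda-2\alpha_1X_1),$$
where the first factor also has a correction of order $X_1$. Let the subscript $x$ denote the derivative along the branch. Comparing coefficients shows that $\alpha_1\ne0$ and
$$\frac{\alpha_2}{2\alpha_1}=\frac{D_{x\mu}}{D_x}-\frac{p_3}{p_2}.\tag{5}$$
This is a version of the description of TB coefficients by derivatives of a determinant and a trace [10].

### B. Uniform reduction

We solve (3)–(4) in three versions.

**Regular problem.** For $b>0$, replace $A$ by the operator $\tilde A$ with symbol $1/m$, where
$$m=(1-\chi)/a+\chi/k^2$$
and $\chi(|k|)$ rises smoothly from 0 at $k_0-1$ to 1 at $k_0-\tfrac12$. For $b\le0$ put $\tilde A=A$. As $b\to0$, $m$ tends uniformly to $(1+k^2)^{-1}$ with all its derivatives.

Fix $\tau<\sigma$ and an integer $J$, and work in the algebra with norm
$$\max_{|\alpha|\le J}\ \sup_k\ (1+|k|)^3e^{\tau|k|}\,|\partial^\alpha\hat f| .$$
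It contains $Q$, by interpolation between the definition of σ and the Schwartz bounds. At $Q$, the bordered linearization is a compact perturbation of an invertible operator, and it is injective by the properties of $L_\pm$.

The implicit function theorem gives solutions, marked by tildes, that are analytic in $(\omega,\varepsilon,x,y,\mu)$ on a fixed polydisc. They are also smooth in $b$ near zero, because each $b$-derivative costs only powers of $k$, which a decrease of τ absorbs. We denote by $U$ the real solution at $\omega=\varepsilon=z=0$.

**Exact problem.** For $b\le0$ this is the regular problem. For $b>0$, partial fractions give
$$G=(A+\omega-i\mu)^{-1}=G^c+G^h,\qquad G^c=\rho^{-1}(\nu^2-\Delta)^{-1},\qquad G^h=-\rho^{-1}(-\Delta-\kappa^2)^{-1}.$$
Here $\rho^2=1+4b(1+\omega-i\mu)$, $\nu^2=(\rho-1)/2b$ and $\kappa^2=(\rho+1)/2b$, with ${\rm Im}\,\kappa\simeq{\rm Re}\,\mu/2k_0$.

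The radial kernels are $I_0(\nu r_<)K_0(\nu r_>)$ and $\frac{i\pi}2J_0(\kappa r_<)H_0^{(1)}(\kappa r_>)$. The usual Bessel bounds yield
$$\begin{aligned}|G^cf(r)|&\lesssim(1+r)^{-1/2}\int e^{-|r-r'|/2}|f|\,r'^{1/2}dr',\\ |G^hf(r)|&\lesssim k_0^{-1/2}(1+k_0r)^{-1/2}\int e^{-{\rm Im}\kappa\,|r-r'|}|f|\,r'^{1/2}dr'.\end{aligned}\tag{6}$$
Let $|f|_p$ be the norm of $L^p(r^{1/2}dr)$, and put $|f|_X=\sup(1+r)^{1/2}|f|$. For ${\rm Re}\,\mu\ge\varepsilon/2$ and $|\mu|\le\delta_0$, with $\delta_0$ small, (6) implies
$$|Gf|_X\lesssim|f|_1,\qquad |Gf|_1\lesssim\varepsilon^{-1}|f|_1,\qquad |G^hf|_3^3\lesssim k_0^{-3}\ln(k_0/\varepsilon)\,|f|_1^3 .\tag{7}$$
For the last bound, split the integral at $r=k_0/\varepsilon$. Interpolation gives $|Gf|_2\lesssim\varepsilon^{-1/4}|f|_1$.

Assume $k_0\gtrsim\ln\theta$ and $|z|\lesssim\varepsilon$. Take the *source* $n=(A-i\varepsilon)v\in L^1(r^{1/2}dr)$ as the unknown, so that (3) reads
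$$n=N(Gn,z)+\Phi e,\qquad \langle Gn,e\rangle=0.$$
By (7), the terms containing $z$ are $O(\varepsilon^{1/2})$. The cubic term is $o(1)$-close, with its derivatives, to the one built with $(1-\Delta)^{-1}$. The limiting bordered linearization at $n=Q^3$ is again invertible.

Hence (3) has a unique solution near $Q^3$, analytic in the parameters. *The distance from any nearby approximate solution is bounded by a constant times its residual in $|\cdot|_1$.* The same holds for (4), whose source we call ψ. No $L^2$ eigenfunction is missed, since for ${\rm Re}\,\mu>|z|^2$ they all decay exponentially.

**Truncated problem.** Fix $0<\eta\le10^{-2}$. We use this version only in the *logarithmic range*
$$(\tfrac12-\eta)\ln\theta\le\sigma k_0\le5\ln\theta .$$
Multiply $N$, $V$ and $e$ by the indicator of the disc $r\le\ell:=b^{1/2}\theta^{\eta/10}$. The factor $b^{1/2}$ makes the truncation covariant under scaling.

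On this disc, the kernels continue analytically through ${\rm Re}\,\mu=0$ and still obey (6). The bounds (7) hold with $\ell$ in place of $1/\varepsilon$. We therefore obtain $\Phi^\ell$ and $D^\ell$, analytic in $(\omega,\varepsilon',x,y,\mu)$ on the polydisc of radius $1/\ell$. Here $\varepsilon'$ is a free damping parameter that replaces ε.

**Comparison.** The residual of a regular solution in the exact problem has its Fourier transform supported in $|k|\ge k_0-1$. For the truncated problem, we first cut the regular solution off smoothly inside $r\le\ell$ and take $J$ large. Thus, for every $\tau<\sigma$, the sources, Φ and $D$ satisfy
$$\text{exact}-\text{regular}=O(e^{-\tau k_0}),\qquad\text{truncated}-\text{regular}=O(e^{-\tau k_0}+\varepsilon^{20}).\tag{8}$$
In the logarithmic range both errors are $O(\varepsilon^{0.48})$.

### C. The TB₁ point

**Expansion of the regular problem.** Transposition of (4) shows that $\tilde D$ is even in μ. Conjugation then shows that $\tilde D$ is even, and $\tilde\Phi$ odd, under $(\varepsilon,y)\mapsto(-\varepsilon,-y)$. Pair (3) and (4) with $iQ$ and use $L_+Q=-2Q^3$. At $b=0$ the linear terms are
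$$\tilde\Phi=-P\varepsilon-qy+\cdots,\qquad\tilde D=qx+\cdots.\tag{9}$$
At $\varepsilon=z=0$ we claim that
$$\tilde D=d(b)\mu^2-(M+O(b))\mu^4+\cdots,\qquad d(b)=Bb+O(b^2).\tag{10}$$

Indeed, expanding (4) in μ gives $d=-\frac12\partial_\omega\|U\|^2/\langle iU,e\rangle^2$. At $b=0$ the power $\|U\|^2$ does not depend on ω. Since $L_+(Q+rQ')=-2Q$,
$$\partial_b\|U\|^2=2\langle L_+^{-1}Q,\Delta^2Q\rangle=-2B .$$
By scaling this becomes $-2(1+\omega)B$ for $\omega\ne0$, which gives $d'(0)=B$.

Next, $L_-(r^2Q)=-4(Q+rQ')$. At $b=0$, up to normalization,
$$w=iQ+\tfrac\mu2(Q+rQ')-\tfrac{i\mu^2}8r^2Q+\cdots .$$
The coefficient of $\mu^4$ in $\tilde D$ is therefore $\langle Q+rQ',r^2Q\rangle/16=-M$.

**Location.** By (9), the regular problem has a unique fold with $|z|\lesssim\varepsilon$, and there $y\simeq-P\varepsilon/q$ and $x=O(\varepsilon^2)$. On the branch, $\tilde D$ is a smooth function of $(x,b,\varepsilon^2,\mu^2)$. On the fold, therefore, $\tilde T=2\varepsilon\,\Theta(b,\varepsilon^2)$ with Θ smooth and $\Theta(b,0)=d(b)$. We *define* $C_*$ by
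$$\Theta=B\,(b-C_*\varepsilon^2)+O(b^2+\varepsilon^4).$$

For $\sigma k_0\ge5\ln\theta$, Eq. (8) and Cauchy estimates on discs of radius comparable to ε show that the exact fold exists, with $T-\tilde T=O(\varepsilon^{3.9})$. Hence $T>0$ there once $b\ge K\varepsilon^2$, with $K$ large.

For $0<b\le K\varepsilon^2$ the error is $O(e^{-\tau k_0})$. Its second $b$-derivative is bounded by a power of $1/(\varepsilon b)$, because $G$ is analytic in $b$ on a disc of radius comparable to $\varepsilon b^2$. By interpolation, the error and its first $b$-derivative are $O(b^\infty)$.

Thus $T$ is $C^1$ and increasing on $[-\varepsilon,K\varepsilon^2]$. It has a single, simple zero $b_1=C_*\varepsilon^2+O(\varepsilon^4)$. At this zero, (10) gives
$$p_2\simeq-4M\varepsilon^2,\qquad p_3\simeq-4M\varepsilon,\qquad D_x\simeq q,\qquad D_{x\mu}=O(\varepsilon).$$
Equation (5) yields $\alpha_2/2\alpha_1\simeq-1/\varepsilon$, so $s=-1$.

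**The remaining spectrum.** The essential spectrum lies in ${\rm Re}\,\lambda\le-\varepsilon+|z|^2$. We must exclude further eigenvalues with ${\rm Re}\,\mu\ge\varepsilon/2$. For $|\mu|\le\delta_0$ we have
$$D=-(M+O(\delta_0)+o(1))(\mu^2-\varepsilon^2)^2+O(\varepsilon^\infty),$$
and Rouché's theorem leaves only the double zero.

For $|\mu|\ge\delta_0$, write the eigenvalue problem for $w=(w_1,w_2)$ as $Hw=\zeta\Sigma w$. Here $H=A-V$ is Hermitian, $\Sigma={\rm diag}(1,-1)$ and $\zeta=i\mu$. Normalize $\|w\|=1$, and let $(\cdot,\cdot)$ be the Hermitian product. Since ζ is not real, $(Hw,w)=(\Sigma w,w)=0$. The first row then gives
$$\varepsilon\lesssim\Big|\int u^2w_2\bar w_1\Big|.\tag{11}$$
By (8), $V$ is the sum of a constant $O(\varepsilon^2)$, a uniformly Schwartz function, and a term $O(b^\infty)$.

Let $H_0$ be the NLSE operator. Weinstein [11] proved that $H_0$ is $H^1$-coercive on the Σ-orthogonal complement of the generalized kernel of $\Sigma H_0$. We test the equation successively against the Jordan chain of this kernel. Since $|\zeta|\ge\delta_0$, the corresponding components of $w$ are all $O(\varepsilon)$. For $b\le0$ this contradicts $(Hw,w)=0$.

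For $b>0$, fix δ much smaller than the coercivity constant and distinguish two cases.

*Case $|{\rm Re}\,\zeta|\ge\delta/10b$.* Up to $O(b)$, one component of $\hat w$ is supported in $\{a\ge\delta/20b\}$ and the other in $\{a\le-\delta/20b\}$. These sets are at distance $\gtrsim k_0$ from each other. The right side of (11) is then $O(b)=O(\varepsilon^2)$, which is a contradiction.

*Case $|{\rm Re}\,\zeta|\le\delta/10b$.* On the band $\delta/2\le bk^2\le\delta$ we have $|a\pm\zeta|\gtrsim1/b$. Iterating on nested bands shows that $\hat w$ is $O(b^\infty)$ in $L^2$ near $bk^2=3\delta/4$.

The part $w_<$ of $w$ below that frequency therefore solves the equation up to $O(b^\infty)$, so $(Hw_<,w_<)=O(b^\infty)$. Since $b\|\Delta w_<\|^2\le\delta\|\nabla w_<\|^2$, coercivity gives $\|w_<\|=O(\varepsilon)$.

Now use $w=GVw$. The operator $G^c$ is $O(b)$ above the cut, $G^h$ is $O(b)$ below it, and $\|G\|\le2/\varepsilon$. So $w$ differs by $O(\varepsilon)$ in $L^2$ from $G^h$ applied to a bounded localized source. By (6),
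$$\|(1+r)^{-2}w\|\lesssim\varepsilon+k_0^{-1}\lesssim\varepsilon .$$
The right side of (11) is $O(\varepsilon^2)$, again a contradiction.

**Unfolding.** Let $b_1\ne0$ and fix θ. A rescaling of space and time freezes the coefficients of $\Delta$ and $\Delta^2$, so the parameters enter through bounded terms only.

The explicit kernels show that $G$, acting on sources supported in a fixed disc, tends to zero in $L^2$ operator norm as $|{\rm Im}\,\lambda|\to\infty$. Outside a large disc, $V$ is much smaller than ε. The resolvent of the linearization is therefore bounded for large $|\lambda|$ in ${\rm Re}\,\lambda\ge-\varepsilon/2$.

The Gearhart–Prüss theorem and the center manifold theorem [12] give an attracting two-dimensional center manifold in radial $H^4$. The fold is quadratic and $\partial_bT\ne0$, so the unfolding is generic. The Bogdanov–Takens theorem [13] with $s=-1$ completes the proof of (i).

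### D. Radiation of the soliton

Let $f=\hat U$ and $F=f*f*f$, so that $f=mF$.

**Lemma 1.** *For each $\delta>0$ and all sufficiently small $b>0$:*

*(a) $c_\delta e^{-(\sigma+\delta)|k|}\le f\le C_\delta e^{-(\sigma-\delta)|k|}$, and $\sigma<\infty$;*

*(b) $|\nabla F|\le CF$ for $|k|\le1.25k_0$;*

*(c) $\int_{|k|\ge k_0}F\le Ck_0^2F(k_0)$.*

*Proof.* (a) The upper bound, also for $\nabla f$, was obtained in Sec. III B.

Since $f\to\hat Q>0$ uniformly, the negative part $f_-$ is supported in a region $|k|\ge R_b$ with $R_b\to\infty$. From $f_-\le3m\,|f|*|f|*f_-$ we get $\int f_-\le o(1)\int f_-$. Hence $f\geq0$, and then $f>0$.

Let $e^{-\phi(t)}$ be the integral of $f$ over a unit disc whose center is at distance $t$ from the origin. We have $m\gtrsim(1+k^2)^{-1}$, and $f\gtrsim1$ on $|k|\le3$. Restricting the convolution to two collinear discs gives
$$f(k)\gtrsim(1+t_1+t_2)^{-2}e^{-\phi(t_1)-\phi(t_2)}$$
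on the unit disc at distance $t_1+t_2$. Therefore
$$\phi(t_1+t_2)\le\phi(t_1)+\phi(t_2)+C\ln(2+t_1+t_2).$$
As in the de Bruijn–Erdős version of Fekete's lemma, repeated halving gives $\phi(jR)\le j(\phi(R)+C\ln R)$ for integers $j$ and $R\ge2$. Applied to $\hat Q$, this shows that σ is finite.

By the definition of σ, there are arbitrarily large $R$ for which $\hat Q$ has $\phi(R)<(\sigma+\delta/2)R$. Fix such an $R$, large. The inequality persists for $f$ when $b$ is small. Writing $|k|=jR+t$ with $0\le t<R$ gives the lower bound.

(b) Let $\Lambda(R)$ be the supremum over $|k|\le R$ of $|\nabla f|/f$ and of $|\nabla(f*f)|/(f*f)$. Let $g_1,g_2$ be any of $f$ and $f*f$, and let $|k|=R$ be large. Choose a cutoff $\varphi$ that falls from 1 at radius $0.6R$ to 0 at radius $0.7R$. Then
$$\nabla(g_1*g_2)=\nabla(\varphi g_1)*g_2+((1-\varphi)g_1)*\nabla g_2 .$$
In the last term, arguments of $g_2$ longer than $0.7R$ contribute $O(e^{-1.3(\sigma-\delta)R})$, which is negligible by (a). Thus
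$$|\nabla(g_1*g_2)(k)|\le\big[\Lambda(0.7R)+C/R\big]\,(g_1*g_2)(k).$$
Moreover $|\nabla\ln m|\le C/R$ for $R\le0.9k_0$. Iterating down to a fixed radius and summing a geometric series bounds $\Lambda(0.9k_0)$. One more application of the inequality gives (b).

(c) The integral is the $f\otimes f\otimes f$ measure of the triples with $|k_1+k_2+k_3|\ge k_0$. Triples with some $|k_j|>k_0$ contribute at most $Ck_0^{-2}\int_{|k|\ge k_0}F$, which is absorbed on the left.

Among the other triples let $k_1$ be the longest vector, at the cost of a factor 3. Put $t_1=|k_1|$ and $t_2=|k_2+k_3|$. Then $|t_1-t_2|\le k_0\le t_1+t_2$.

Given $t_1$ and $t_2$, the two directions are uniform and independent. Their sum has planar density at least $1/(2\pi^2t_1t_2)\gtrsim k_0^{-2}$ throughout the annulus $|t_1-t_2|\le|k|\le t_1+t_2$. Evaluating at $|k|=k_0$ gives (c). ∎

Now consider the truncated problem at $\omega=\varepsilon'=z=0$, with source $n$. Let $S=\hat n(k_0)$ be its radiation amplitude and let $h=v-U$. Define $|h|_{\rm loc}=|(1+r)^{-4}h|_1$.

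**Lemma 2.** *In the logarithmic range, $S=(1+o(1))F(k_0)$ and $|h|_{\rm loc}=o(k_0^{1/2}F(k_0))$.*

*Proof.* Put $R=(\tilde A-A)U$. Then $\hat R=\chi(1-a/k^2)F$ and $\hat R(k_0)=F(k_0)$. Write $n=AU+R+n'$. Here $AU$ and $R$ are understood to be cut off, which costs $O(\varepsilon^{20})$. Then $h=G(R+n')$, and invertibility of the linearization gives
$$|n'|_1\lesssim|GR|_{\rm loc}+e^{-2\tau k_0}+\varepsilon^{20}.$$
By Lemma 1(a), the last two terms are negligible compared with $F(k_0)$.

The transform of $AU$ vanishes at $k_0$. Also $|\hat n'(k_0)|\lesssim k_0^{-1/2}|n'|_1$, by the bound on $J_0$. It therefore suffices to prove that $|GR|_{\rm loc}=o(k_0^{1/2}F(k_0))$.

Split $R=R_1+R_2$ smoothly in frequency at $|k|=k_0+t$, with $t>1$ fixed. By Lemma 1(b),
$$|R_1|_1\lesssim\|(1+r)R_1\|\lesssim e^{Ct}k_0^{1/2}F(k_0).$$
In the local norm $G^h$ gains a factor $k_0^{-1}$, by (6). At these frequencies $G^c$ gains $k_0^{-2}$. So $|GR_1|_{\rm loc}\lesssim e^{Ct}k_0^{-1/2}F(k_0)$.

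On the support of $\hat R_2$ we have $|\hat R_2/a|\lesssim F/(k_0t)$. Parts (b) and (c) of Lemma 1, with (a) for $|k|\ge1.2k_0$, give $F\lesssim k_0F(k_0)$ there. Using (c) once more,
$$|GR_2|_{\rm loc}\lesssim\|GR_2\|\lesssim\frac{k_0^{3/2}F(k_0)}{k_0t}=\frac{k_0^{1/2}F(k_0)}{t}.$$
Let $b\to0$ and then $t\to\infty$. ∎

Outside the support of a source ψ, we have $G^h\psi=\hat\psi(\kappa)\mathcal H_\mu$, where $\mathcal H_\mu=-i\pi^2\rho^{-1}H_0^{(1)}(\kappa r)$. For small real $\mu>0$,
$$\int_{r>\ell}|\mathcal H_\mu|^2\simeq4\pi^4/\mu .\tag{12}$$
Pairing (3) with $iv$ and letting $\varepsilon'\downarrow0$ gives $\Phi^\ell(0)\simeq-\Gamma$, where $\Gamma:=4\pi^4|S|^2$.

By (8) and (9), $\partial_{\varepsilon'}\Phi^\ell\simeq-P$. There is thus a unique small negative damping $\varepsilon'=-g(b)$ at which $\Phi^\ell$ vanishes with $z=0$. It is the gain that compensates the radiation. Lemmas 1 and 2 give
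$$g\simeq\Gamma/P,\qquad g=e^{-(2\sigma+o(1))k_0}.\tag{13}$$

### E. The TB₂ point

Define $b_-$ by $\sigma k_0=(\frac12+\eta)\ln\theta$. Let $b_*$ be the smallest $b$ in the logarithmic range with $g=\varepsilon b$. By (13) it exists, and
$$b_-<b_*\le(1+C\eta)b_-,$$
with $C$ independent of η. In this subsection $b\le b_*$, so that $|S|^2\lesssim\varepsilon b$.

**Removing the truncation.** The radiation tail has length $k_0/\varepsilon$, so its interaction with the background must be kept.

**Lemma 3.** *For $|z|\lesssim\varepsilon$ we have $\Phi-\Phi^\ell=O(\varepsilon^{1.44})$ and $D-D^\ell=\mathcal E_0+\mathcal E_1$, where*

- *$\mathcal E_0$ is analytic and $O(\varepsilon^{1.44})$ for $|\mu|\le1/\ell$;*
- *$\mathcal E_1$ is analytic and $O(\varepsilon^{1.92})$ for $|\mu-\varepsilon|\le\varepsilon/2$.*

*For real $x,y$ we have $\mathcal E_1=O(\varepsilon\Gamma+\varepsilon^{2.3})$ on the latter disc. If μ is also real,*
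$$\mathcal E_1={\rm Re}(z^2)\,\Gamma/\mu+o(\varepsilon\Gamma)+O(\varepsilon^{2.3}).\tag{14}$$

*Proof.* By (8), on $r>\ell/2$ each of $v$ and $w$ equals, up to $O(\varepsilon^{20})$, $G$ applied to a source of norm $O(\varepsilon^{0.48})$. By (7), the cubic, quadratic and linear parts of $N$ and $Vw$ then have norm $O(\varepsilon^{1.44})$ in that region. This proves the estimate for Φ. It also shows that the exact and truncated sources $n$ differ by $O(\varepsilon^{1.44})$.

Let $(w^\flat,D^\flat)$ solve the truncated problem (4) with the exact $u$. Then $\mathcal E_0=D^\flat-D^\ell$ has the stated bound.

Let $w^\dagger$ solve the exact problem (4) with $\bar u$ in place of $u$. Its negative conjugate solves the transposed problem. Pairing the two equations gives, up to the negligible truncation of $e$,
$$\mathcal E_1=D-D^\flat={\rm Re}\int_{r>\ell}(2|u|^2w^\flat+u^2\overline{w^\flat})\,w^\dagger .\tag{15}$$
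For complex parameters this formula is extended bilinearly. The bounds above give $\mathcal E_1=O(\varepsilon^{1.44+0.48})$.

We now identify the tails. At $\mu=\varepsilon'=-g$ and $z=0$, phase invariance gives $\psi=in/\langle iv,e\rangle$. The actual parameters are within $O(\varepsilon)$ of this point, so the sources of $v$ and $w^\flat$ change by $O(\varepsilon^{0.9})$.

Replacing $u$ by $\bar u$ changes the source of $w$ by $O(|h|_{\rm loc}+\varepsilon^{0.9})$, because $U$ is real. By Lemma 2, this changes its radiation amplitude by $o(|S|)+O(\varepsilon^{0.9})$. Hence on $r>\ell$, with $S_j=(1+o(1))S+O(\varepsilon^{0.9})$,
$$v=S_0\mathcal H_\varepsilon,\qquad w^\flat=iS_1\mathcal H_\mu,\qquad w^\dagger=iS_2\mathcal H_\mu .$$
The remainders have $X$-norm $O(\varepsilon^{1.44})$ and contribute $O(\varepsilon^{2.8})$ to (15).

Insert $u=z+v$ in (15).

- The $z^2$ term gives the main term of (14), by (12).
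- The $|z|^2$ term contains the oscillatory integral $\int_{r>\ell}\mathcal H_\mu^2=O(1)$ and is negligible.
- The terms containing $v$ are bounded by $C(\varepsilon^{1/2}|S|^3+|S|^4)/k_0+O(\varepsilon^{2.3})$. This follows from $|\mathcal H_\mu|\lesssim(k_0r)^{-1/2}e^{-\varepsilon r/5k_0}$ and $k_0\asymp\ln\theta$. Since $|S|^2\lesssim\varepsilon$, the first expression is $o(\varepsilon\Gamma)$.

For complex μ, taking absolute values gives the asserted upper bound. ∎

**The fold.** Both $\Phi^\ell$ and $D^\ell$ vanish at the base point $\mu=\varepsilon'=-g$, $z=0$. Expand from there, using (8), (9) and Lemma 3. For $|z|\lesssim\varepsilon$ this gives
$$\Phi=-P\varepsilon-qy+o(\varepsilon),\qquad D(\varepsilon)=qx+o(\varepsilon).$$
By Cauchy estimates, the fold continues uniquely through this range, with $y\simeq-P\varepsilon/q$, $x=o(\varepsilon)$ and $D_x\simeq q$. It depends analytically on $b$.

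**The test function.** At the base point, differentiate the source form of (4) in μ and that of (3) in ω. Since $\partial_\mu G=-i\partial_\omega G$ and $\psi=in/\langle iv,e\rangle$, the two linear systems are proportional. Therefore
$$\partial_\mu D^\ell=\partial_\omega\Phi^\ell/\langle iv,e\rangle .$$
By scaling, the compensating gain at $\omega\ne0$ is $(1+\omega)g((1+\omega)b)$. At the base point we thus have $\partial_\mu D^\ell=-(P+o(1))(bg)'$, where the prime denotes $d/db$.

Now move from the base point to the fold. By (8), the change in $\partial_\mu D^\ell$ equals that of the regular problem up to $O(\varepsilon^{1.4})$. By evenness in μ and (10), the latter is $2(\varepsilon+g)d(b)+O(\varepsilon^2)$. Adding the corrections from Lemma 3, we obtain
$$T=(2B+o(1))\,\varepsilon b-(P+o(1))\,(bg)'+O(g)+O(\varepsilon^{1.3}).\tag{16}$$
The constant in $O(g)$ does not depend on η.

**Location.** For $b\le b_-$, Eq. (13) gives $g\le\varepsilon^{1+3\eta/2}$ on a real ω-interval of length comparable to $1/\ell$. The gain is bounded and analytic on a complex disc of that size. Interpolating with a derivative of high order gives $|(bg)'|\le\varepsilon^{1+\eta}$.

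Hence $T>0$ for all $b\in(b_1,b_-]$. Since η is arbitrary, this will give (iii) once $b_2$ is located.

Suppose that $T\ge0$ on $[b_-,b]$, with $b\le b_*$. Then (16) and $g\le\varepsilon b$ give $(bg)'\le C\varepsilon b$ on this interval. Integrating over its length, which is at most $C\eta b$, we find
$$g(b)\le C\eta\,\varepsilon b,\tag{17}$$
with $C$ independent of η. For small η this is impossible at $b=b_*$. So $T$ changes sign at
$$b_2=\inf\{b>b_1:T(b)<0\}\in[b_-,b_*),$$
and (17) holds there.

The definition of $b_2$ does not involve η. Letting $\eta\to0$ gives $\sigma k_0\simeq\frac12\ln\theta$. Hence $b_2\simeq4\sigma^2/\ln^2\theta$, as claimed.

**Nondegeneracy.** Equations (8) and (10), Lemma 3 and (17) give
$$p_2=Bb_2+O(g/\varepsilon)+o(b_2)=Bb_2\,(1+O(\eta))>0 .$$
The zero eigenvalue is therefore exactly double.

By (13), $\Gamma\ge\varepsilon^{1+3\eta}$ at $b_2$. The functions $\mathcal E_1/(\varepsilon\Gamma)$ are then bounded and analytic on the disc $|\mu/\varepsilon-1|\le1/2$. By Vitali's theorem, (14) may be differentiated. Its contribution dominates the third derivative:
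$$p_3\simeq y^2\Gamma/\varepsilon^4\gtrsim\varepsilon^{-0.97}.$$
On the other hand, Lemma 3 and Cauchy estimates in $z$ and μ give $D_{x\mu}=O(\varepsilon^{-0.1})$. The right side of (5) is therefore negative, so $\alpha_2\ne0$ and $s=-1$.

Finally, take $\mu=\xi\sqrt{b_2}$ with $\xi>0$ fixed. Equations (8) and (10) give
$$D=b_2^2\,(B\xi^2-M\xi^4+o(1)).$$
There is thus a real eigenvalue asymptotic to $\sqrt{Bb_2/M}$. Multiplying by θ gives the value stated in (ii), and completes the proof of the theorem. ∎

## IV. Concluding remarks

The model has a pair of TB points at every large detuning, and both converge to the Townes soliton of the NLSE. At TB₁, the bilaplacian balances the second-order effects of loss and pump. At TB₂, it balances the variation of the radiative loss with frequency, as expressed by Eq. (16). The regular problem has the same power-series expansion as the exact one but has no second point. The limit leading to TB₂ is therefore singular, a possibility raised in [3].

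Some questions remain open.

- We have not determined the sign of $C_*$, nor shown that it is nonzero. The unfolding statement in (i) assumes $\beta_1\ne0$.
- At TB₂ we have proved that $T$ changes sign, but not that its zero is simple. We have not analyzed the rest of the spectrum there.
- Azimuthal perturbations and excitable excursions are not treated.
- We have not shown that these points are the continuations of those computed at θ = 1.23.

The last question matters for TB₂. At θ = 1.23 it was reported to have $s=+1$ and to border stable DS [3]. At large θ we find $s=-1$ and an unstable direction. If the two belong to one branch, that branch must cross a point of higher codimension. Equation (5) suggests a triple zero eigenvalue, at which $p_2$ and $s$ would change sign together.
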